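\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Lj}{L_j^{(\alpha)}}
\newcommand{\palp}{p_t^{(\alpha)}}
\newcommand{\trace}{\operatorname{Tr}(e^{-tH_V}-e^{-tH_\alpha})}

\begin{document}

\title[Trace asymptotics for fractional Schr\"odinger operators]
{A short proof of the trace asymptotics for fractional Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Acu\~na Valverde's small time expansion for the heat
trace of $(-\Delta)^{\alpha/2}+V$ on $\Rd$, and of the convergence of its
coefficients to those of Ba\~nuelos and S\'a Barreto as $\alpha\uparrow2$.
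After conditioning on the subordinator in the Feynman--Kac formula, the random
quadratic form in the coefficients appears as the variance of a linear
functional of a Brownian bridge. The expansion then follows from Taylor's
formula for the exponential. We also determine for which orders the
expectations in the coefficients are finite, and we evaluate the coefficient
of $\int|\nabla V|^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

The small time behavior of the heat trace of a Schr\"odinger operator yields
integrals of the potential and of its derivatives that are used in spectral and
scattering theory. For $-\Delta+V$ on $\Rd$, van den Berg \cite{vdB} found two
terms of the expansion when $V$ is H\"older continuous, and Ba\~nuelos and
S\'a Barreto \cite{BS} found all of them when $V$ is a Schwartz function. For
the fractional Laplacian, two terms were obtained by Ba\~nuelos and
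Y{\i}ld{\i}r{\i}m Yolcu \cite{BY}, and the higher order expansion by
Acu\~na Valverde \cite{Acu}. The purpose of this paper is to give a simpler
proof of the main theorem of \cite{Acu}.

Let $V\in\mathcal S(\Rd)$ be a real potential, with Fourier transform
$\wh V(\xi)=\int e^{-ix\cdot\xi}V(x)\,dx$. For $0<\alpha\le2$, let
$H_\alpha=(-\Delta)^{\alpha/2}$ and $H_V=H_\alpha+V$, and write $\palp(x-y)$
and $p_t^{H_V}(x,y)$ for their continuous heat kernels. As in
\cite{Acu,AB,BY}, the heat trace is
\[
\trace=\int_{\Rd}\bigl(p_t^{H_V}(x,x)-\palp(0)\bigr)\,dx .
\]

The coefficients of the expansion involve the $\alpha/2$--subordinator $S$.
This is the nondecreasing L\'evy process with
\begin{equation}\label{laplace}
E\bigl[e^{-uS_t}\bigr]=e^{-tu^{\alpha/2}},\qquad t,u>0 .
\end{equation}
Let $I_j=\{\lambda\in\R^j:0<\lambda_j<\dots<\lambda_1<1\}$. For $j\ge2$,
$\lambda\in I_j$ and $\theta=(\theta_1,\dots,\theta_{j-1})\in\R^{(j-1)d}$, put
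$\gamma_k=\theta_1+\dots+\theta_k$ and
\begin{align*}
l_k&=\lambda_k-\lambda_{k+1},&
\sigma_k&=S_{\lambda_k}-S_{\lambda_{k+1}}\qquad(1\le k\le j-1),\\
l_0&=1-(\lambda_1-\lambda_j),&
\sigma_0&=S_1-(S_{\lambda_1}-S_{\lambda_j}).
\end{align*}
Since $S$ has stationary independent increments, $\sigma_0,\dots,\sigma_{j-1}$
are independent, $\sigma_k$ has the law of $S_{l_k}$, and their sum is $S_1$.
These are the properties required of the variables $S^*_{l_k}$ in \cite{Acu},
and they determine the joint law. Define
\[
\Lj=\Lj(\lambda,\theta)=\sum_{k=1}^{j-1}\sigma_k|\gamma_k|^2
-\frac1{S_1}\Bigl|\sum_{k=1}^{j-1}\sigma_k\gamma_k\Bigr|^2
\]
and, with $C_{d,\alpha}=\pi^{d/2}/p_1^{(\alpha)}(0)$,
\begin{equation}\label{coef}
C_{n,j}^{(\alpha)}(V)=\frac{C_{d,\alpha}}{(2\pi)^{jd}\,n!}
\int_{I_j}\int_{\R^{(j-1)d}}E\bigl[S_1^{-d/2}(\Lj)^n\bigr]\,
\wh V(-\gamma_{j-1})\prod_{k=1}^{j-1}\wh V(\theta_k)\,d\theta\,d\lambda .
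\end{equation}
For $\alpha=2$ we have $S_t=t$, $\sigma_k=l_k$ and $C_{d,2}=(2\pi)^d$, and the
$C_{n,j}^{(2)}(V)$ are the coefficients of \cite{BS}.

\begin{thm}[{\cite[Theorem 1.1]{Acu}}]\label{mainthm}
Let $0<\alpha<2$ and $V\in\mathcal S(\Rd)$, and let $M$ be an integer with
$1\le M<\frac{d+\alpha}2$.
\begin{itemize}
\item[(a)] For each $J\ge2$ there is a bounded function $R_{J+1}^{(\alpha)}$ on
$(0,1)$ such that
\begin{align*}
\frac{\trace}{\palp(0)}={}&-t\int_{\Rd}V(x)\,dx
+\sum_{j=2}^{J}\sum_{n=0}^{M-1}(-1)^{n+j}C_{n,j}^{(\alpha)}(V)\,
t^{\frac{2n}\alpha+j}\\
&+t^{\Phi_{J+1}^{(\alpha)}(M)}R_{J+1}^{(\alpha)}(t),
\end{align*}
where $\Phi_{J+1}^{(\alpha)}(M)=\min\{J+1,\,2+\frac{2M}\alpha\}$.
\item[(b)] If $j\ge2$ and $1\le n\le M$, then
$\lim_{\alpha\uparrow2}C_{n,j}^{(\alpha)}(V)=C_{n,j}^{(2)}(V)$.
\end{itemize}
\end{thm}

The proof in \cite{Acu} is the only earlier one that we know. It takes the
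distributional Fourier transform of $p_t^{H_V}$ in both space variables,
derives a trace formula in those variables, and iterates Duhamel's formula. The
remainder still contains the unknown kernel and has to be transformed back
before it can be estimated. The subordinator is brought in afterwards to
evaluate an integral over frequencies. These steps take up
\cite[\S\S3--5]{Acu}. Part (b) is then proved by a uniform integrability
argument in two cases, one of which relies on the further estimates of
\cite[\S7]{Acu}.

We instead condition on the subordinator at the start, which makes the process
Gaussian. Both factors in the expectation in \eqref{coef} then have a direct
meaning. Up to a constant, $S_1^{-d/2}$ is the conditional density of the
endpoint at the origin, and $2\Lj$ is the conditional variance of a linear
functional of the bridge. In particular, $\Lj\ge0$ needs no separate proof. The
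only function we Fourier transform is $V$, and the terms of order greater than
$J$ are bounded by a single integration in $x$. For part (b), the boundedness
of $\Lj/S_1$ reduces the problem to one power of $S_1$, with no case
distinction. Apart from textbook facts, the only result we quote is the
Feynman--Kac formula \eqref{FK}.

The individual tools are known. The expansion of the Feynman--Kac exponential
for the trace, with the bound on its tail, is in \cite{BY}; see \cite{AB} for
the analogue for the heat content. It is remarked in \cite{BY} that
$X_s-\frac stX_t$ is not a bridge of the stable process $X$ when $\alpha<2$.
The substitute used here, a Brownian bridge of random length run along the
subordinator, appears in the work of Biswas and L\H{o}rinczi \cite{BL} on
non-local Schr\"odinger semigroups. For $\alpha=2$, computing heat coefficients
from the covariance of a Gaussian loop is the worldline method of the physics
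literature; see for instance \cite{FHSS}. Our last step in part (a), Taylor's
formula combined with \eqref{moment} and \eqref{Lbound}, is the same as in
\cite[\S6]{Acu}.

One more short computation gives the following complement. It is not used in
the proof of Theorem \ref{mainthm}.

\begin{thm}\label{range}
Let $0<\alpha<2$ and $V\in\mathcal S(\Rd)$.
\begin{itemize}
\item[(i)] Theorem \ref{mainthm}(a) holds for every integer $M$ with
$1\le M<\frac d2+\alpha$.
\item[(ii)] If $1<\frac d2+\alpha$, then for every $j\ge2$,
\[
C_{1,j}^{(\alpha)}(V)=
\frac{\alpha\,\Gamma\bigl(2+\frac{d-2}\alpha\bigr)}
{2\,\Gamma\bigl(1+\frac d\alpha\bigr)}\;C_{1,j}^{(2)}(V).
\]
\item[(iii)] If $n\ge\frac d2+\alpha$ is an integer, then
$E[S_1^{-d/2}(L_2^{(\alpha)})^n]=\infty$ for all $\lambda\in I_2$ and
$\theta_1\ne0$.
\end{itemize}
\end{thm}

The condition in (i) was found in \cite[\S7]{Acu}, where it is applied for
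$d\le3$ and $M\le2$. Since $C_{1,2}^{(2)}(V)=\frac1{12}\int|\nabla V|^2$,
part (ii) evaluates the constant $\mathcal L_{d,\alpha}$ in the formula
$C_{1,2}^{(\alpha)}(V)=\mathcal L_{d,\alpha}\int|\nabla V|^2$ of \cite{Acu}:
\[
\mathcal L_{d,\alpha}=
\frac{\alpha\,\Gamma\bigl(2+\frac{d-2}\alpha\bigr)}
{24\,\Gamma\bigl(1+\frac d\alpha\bigr)} .
\]
Part (iii) gives a negative answer to the question, raised in \cite[\S1]{Acu},
of whether the expectations in \eqref{coef} are finite for all $n$ and $d$.

In \S\ref{sec:sub} we collect the facts we need about stable processes. In
\S\ref{sec:bridge} we write the heat trace as a convergent series.
Theorem \ref{mainthm} is proved in \S\ref{sec:proof} and Theorem \ref{range}
in \S\ref{sec:range}.

\section{Stable processes and subordinators.}\label{sec:sub}

Let $B$ be a standard Brownian motion in $\Rd$, started at $0$ and independent
of $S$, and set $X_t=B_{2S_t}$. By \eqref{laplace},
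$E[e^{i\xi\cdot X_t}]=e^{-t|\xi|^\alpha}$. Thus $X$ is the symmetric
$\alpha$--stable process, and $\{X_{ts}\}_{s\ge0}$ has the same law as
$\{t^{1/\alpha}X_s\}_{s\ge0}$. The Feynman--Kac formula (see \cite[\S3]{HIL})
states that for bounded $V$, $f\in L^2(\Rd)$ and almost every $x$,
\begin{equation}\label{FK}
e^{-tH_V}f(x)=E\Bigl[e^{-\int_0^tV(x+X_s)\,ds}f(x+X_t)\Bigr].
\end{equation}

Letting $u\to\infty$ in \eqref{laplace} shows that $S_1>0$ almost surely, and
differentiating in $u$ gives
\begin{equation}\label{deriv}
E\bigl[S_te^{-uS_t}\bigr]
=\tfrac\alpha2\,t\,u^{\frac\alpha2-1}e^{-tu^{\alpha/2}} .
\end{equation}
This yields the classical moment formula
\begin{equation}\label{moment}
m_\alpha(\eta):=E\bigl[S_1^\eta\bigr]
=\frac{\Gamma(1-2\eta/\alpha)}{\Gamma(1-\eta)},
\qquad-\infty<\eta<\frac\alpha2 .
\end{equation}
Indeed, take expectations in
$\Gamma(1-\eta)S_1^\eta=\int_0^\infty u^{-\eta}S_1e^{-uS_1}\,du$, use
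\eqref{deriv}, and substitute $v=u^{\alpha/2}$.

Given $S$, the vector $X_1$ has density $p^{(2)}_{S_1}$, where
$p^{(2)}_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$. Hence
$p_1^{(\alpha)}(0)=(4\pi)^{-d/2}m_\alpha(-d/2)$, and \eqref{coef} can be
written as
\begin{equation}\label{coef2}
C_{n,j}^{(\alpha)}(V)=\frac1{n!}\int E\bigl[w\,(\Lj)^n\bigr]\,d\mu_j,
\qquad w=\frac{S_1^{-d/2}}{m_\alpha(-d/2)} .
\end{equation}
Here $E[w]=1$, and $\mu_j$ is the complex measure on $I_j\times\R^{(j-1)d}$
given by
\[
d\mu_j=W_j(\theta)\,d\theta\,d\lambda,\qquad
W_j(\theta)=(2\pi)^{-(j-1)d}\,\wh V(-\gamma_{j-1})
\prod_{k=1}^{j-1}\wh V(\theta_k).
\]
This measure does not depend on $\alpha$. Since $\wh V\in\mathcal S(\Rd)$,
every polynomial in $\theta$ is integrable with respect to $|\mu_j|$.

\section{Heat trace in terms of a Brownian bridge.}\label{sec:bridge}

Define
\[
Y_s=X_s-\frac{S_s}{S_1}X_1,\qquad0\le s\le1 .
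\]
Given $S$, this is a Brownian bridge of length $2S_1$ observed at the times
$2S_s$.

\begin{lem}\label{gauss}
Conditionally on $S$, the process $Y$ is independent of $X_1$, and
\[
Z=\sum_{k=1}^{j-1}\theta_k\cdot(Y_{\lambda_k}-Y_{\lambda_j})
\]
is a centered Gaussian variable with variance $2\Lj$. Moreover,
\begin{equation}\label{Lbound}
0\le\Lj\le G\,S_1,\qquad\text{where }\
G=G(\theta)=\sum_{k=1}^{j-1}|\gamma_k|^2 .
\end{equation}
\end{lem}

\begin{proof}
Fix $S$. The coordinates of $X$ are then independent centered Gaussian
processes with covariance $2\min\{S_s,S_{s'}\}$. A coordinate of $Y_s$ has
covariance $2S_s-(S_s/S_1)\,2S_1=0$ with the same coordinate of $X_1$. This
proves the independence.

Summation by parts gives
$Z=\sum_{k=1}^{j-1}\gamma_k\cdot(Y_{\lambda_k}-Y_{\lambda_{k+1}})$, that is,
\[
Z+\frac1{S_1}\Bigl(\sum_{k=1}^{j-1}\sigma_k\gamma_k\Bigr)\cdot X_1
=\sum_{k=1}^{j-1}\gamma_k\cdot(X_{\lambda_k}-X_{\lambda_{k+1}}).
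\]
Each side is a sum of independent centered Gaussian variables. Comparing
variances, we get
\[
\operatorname{Var}(Z\mid S)
+\frac2{S_1}\Bigl|\sum_{k=1}^{j-1}\sigma_k\gamma_k\Bigr|^2
=2\sum_{k=1}^{j-1}\sigma_k|\gamma_k|^2 .
\]
Hence $2\Lj=\operatorname{Var}(Z\mid S)\ge0$. The upper bound in
\eqref{Lbound} holds because $\sigma_k\le S_1$.
\end{proof}

\begin{prop}\label{series}
For every $t>0$,
\begin{equation}\label{exact}
\frac{\trace}{\palp(0)}=-t\int_{\Rd}V(x)\,dx+\sum_{j=2}^\infty(-t)^jA_j(t),
\end{equation}
where
\begin{equation}\label{Aj}
A_j(t)=\int E\Bigl[w\,e^{-t^{2/\alpha}\Lj}\Bigr]\,d\mu_j
\qquad\text{and}\qquad
|A_j(t)|\le\frac{\|V\|_1\|V\|_\infty^{j-1}}{j!}.
\end{equation}
\end{prop}

\begin{proof}
Put $\eps=t^{1/\alpha}$. By \eqref{FK} and scaling,
\[
e^{-tH_V}f(x)
=E\Bigl[e^{-t\int_0^1V(x+\eps X_s)\,ds}f(x+\eps X_1)\Bigr].
\]
Write $X_s=Y_s+(S_s/S_1)X_1$. Given $S$, the endpoint $y=x+\eps X_1$ is
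independent of $Y$ and has density $p^{(2)}_{\eps^2S_1}(y-x)$. Integrating over
it shows that $e^{-tH_V}$ has the kernel
\[
p_t^{H_V}(x,y)=E\Bigl[p^{(2)}_{\eps^2S_1}(y-x)
\exp\Bigl(-t\int_0^1V\bigl(x+\eps Y_s+\tfrac{S_s}{S_1}(y-x)\bigr)\,ds\Bigr)
\Bigr].
\]
The first factor in the expectation is at most
$(4\pi\eps^2S_1)^{-d/2}=\palp(0)\,w$, with equality when $y=x$. So this kernel
is continuous in $(x,y)$, by dominated convergence, and
\[
\frac{\trace}{\palp(0)}
=\int_{\Rd}E\Bigl[w\Bigl(e^{-t\int_0^1V(x+\eps Y_s)\,ds}-1\Bigr)\Bigr]\,dx .
\]
Expanding the exponential and ordering the time variables turns the right side
into $\sum_{j\ge1}(-t)^jA_j(t)$, with
\[
A_j(t)=\int_{I_j}E\Bigl[w\int_{\Rd}\prod_{k=1}^{j}
V(x+\eps Y_{\lambda_k})\,dx\Bigr]\,d\lambda .
\]
For every path $Y$ we have
$\int\prod_{k=1}^j|V(x+\eps Y_{\lambda_k})|\,dx\le\|V\|_1\|V\|_\infty^{j-1}$,
and $I_j$ has volume $1/j!$. This justifies the interchange of the sum and the
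integrals, and it proves the bound in \eqref{Aj}. Also $A_1(t)=\int V(x)\,dx$.

For $j\ge2$, replace $x$ by $x-\eps Y_{\lambda_j}$ and apply Fourier inversion
to the first $j-1$ factors. The integral in $x$ becomes
\[
\int_{\Rd}V(x)\prod_{k=1}^{j-1}
V\bigl(x+\eps(Y_{\lambda_k}-Y_{\lambda_j})\bigr)\,dx
=\int_{\R^{(j-1)d}}e^{i\eps Z}\,W_j(\theta)\,d\theta .
\]
By Lemma \ref{gauss}, $E[e^{i\eps Z}\mid S]=e^{-\eps^2\Lj}$. Since $w$ is a
function of $S$ and $W_j$ is integrable, Fubini's theorem gives the formula in
\eqref{Aj}.
\end{proof}

\section{Proof of Theorem \ref{mainthm}.}\label{sec:proof}

\noindent{\bf Proof of part (a):}
If $0\le n\le M$, then $n-\frac d2<\frac\alpha2$. So \eqref{moment} and
\eqref{Lbound} give
\begin{equation}\label{key}
E\bigl[w\,(\Lj)^n\bigr]\le K_nG^n,\qquad0\le n\le M,
\end{equation}
with the finite constants $K_n=m_\alpha(n-d/2)/m_\alpha(-d/2)$. As $G$ is a
polynomial in $\theta$, the integrals \eqref{coef2} converge absolutely for
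these $n$.

Taylor's formula gives $|e^{-z}-\sum_{n<M}(-z)^n/n!|\le z^M/M!$ for $z\ge0$.
Taking $z=t^{2/\alpha}\Lj$ in \eqref{Aj}, we obtain
\[
\Bigl|A_j(t)-\sum_{n=0}^{M-1}(-1)^nC_{n,j}^{(\alpha)}(V)\,t^{\frac{2n}\alpha}
\Bigr|\le t^{\frac{2M}\alpha}\,\frac{K_M}{M!}\int G^M\,d|\mu_j| .
\]
Use this for the terms $2\le j\le J$ of \eqref{exact}. For $0<t<1$, the bound
in \eqref{Aj} shows that the terms with $j>J$ contribute at most
$t^{J+1}\|V\|_1e^{\|V\|_\infty}$. Therefore (a) holds, with
\[
|R_{J+1}^{(\alpha)}(t)|\le\|V\|_1e^{\|V\|_\infty}
+\frac{K_M}{M!}\sum_{j=2}^J\int G^M\,d|\mu_j|
\]
for all $0<t<1$.\qed

\bigskip
\noindent{\bf Proof of part (b):}
All limits below are taken as $\alpha\uparrow2$. Fix $\lambda$ and $\theta$,
and put
\[
\eta=n-\tfrac d2<1,\qquad Q=\bigl(\Lj/S_1\bigr)^n\in[0,G^n],\qquad
q=\bigl(L_j^{(2)}\bigr)^n .
\]
By \eqref{laplace},
\[
E\bigl[(e^{-\sigma_k}-e^{-l_k})^2\bigr]
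=e^{-2^{\alpha/2}l_k}-e^{-2l_k}\longrightarrow0 .
\]
Thus $\sigma_k\to l_k$ in probability for $0\le k\le j-1$. By continuity,
$S_1\to1$ and $Q\to q$ in probability. By \eqref{moment}, $m_\alpha(\eta)$ and
$m_\alpha(-d/2)$ tend to $1$. As in Scheff\'e's lemma, bounded convergence now
gives
\[
E|S_1^\eta-1|=m_\alpha(\eta)-1+2E\bigl[(1-S_1^\eta)^+\bigr]\longrightarrow0 .
\]
Using bounded convergence once more, we get
\[
\bigl|E[S_1^\eta Q]-q\bigr|\le G^n\,E|S_1^\eta-1|+E|Q-q|\longrightarrow0 .
\]
Hence the integrand $E[w(\Lj)^n]=E[S_1^\eta Q]/m_\alpha(-d/2)$ in
\eqref{coef2} tends to $q$. Since $K_n\to1$, \eqref{key} bounds it by $2G^n$
for $\alpha$ near $2$. By dominated convergence,
$C_{n,j}^{(\alpha)}(V)\to\frac1{n!}\int q\,d\mu_j=C_{n,j}^{(2)}(V)$.\qed

\section{Explicit coefficients and a wider range of $M$.}\label{sec:range}

The moment formula \eqref{moment} has an analogue that contains one factor of
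$\Lj$. It is proved in the same way, by writing a negative power of $S_1$ as a
Gamma integral. This device is standard for normalized subordinators; see for
instance \cite{PY}.

\begin{lem}\label{firstmoment}
For $j\ge2$ and $\eta<\alpha$,
\[
E\bigl[S_1^{\eta-1}\Lj\bigr]=\kappa_\alpha(\eta)\,L_j^{(2)},
\qquad\text{where }\
\kappa_\alpha(\eta)=\frac{\alpha\,\Gamma(2-2\eta/\alpha)}{2\,\Gamma(2-\eta)} .
\]
\end{lem}

\begin{proof}
Set $\gamma_0=0$. Lagrange's identity gives
\begin{equation}\label{lagrange}
S_1\Lj=\sum_{0\le r<s\le j-1}\sigma_r\sigma_s|\gamma_r-\gamma_s|^2,
\qquad
L_j^{(2)}=\sum_{0\le r<s\le j-1}l_rl_s|\gamma_r-\gamma_s|^2 .
\end{equation}
By the independence of the $\sigma_k$, \eqref{laplace} and \eqref{deriv},
\[
E\bigl[S_1\Lj e^{-uS_1}\bigr]
=\tfrac{\alpha^2}4\,u^{\alpha-2}e^{-u^{\alpha/2}}L_j^{(2)} .
\]
Multiply by $u^{1-\eta}/\Gamma(2-\eta)$, integrate over $u>0$, and substitute
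$v=u^{\alpha/2}$ on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
(i) Let $1\le n<\frac d2+\alpha$. By \eqref{Lbound}, Lemma \ref{firstmoment}
and $L_j^{(2)}\le G$,
\[
E\bigl[S_1^{-d/2}(\Lj)^n\bigr]\le G^{n-1}E\bigl[S_1^{n-1-d/2}\Lj\bigr]
\le\kappa_\alpha(n-d/2)\,G^n .
\]
So \eqref{key} holds, with other finite constants $K_n$, whenever
$M<\frac d2+\alpha$. The proof of Theorem \ref{mainthm}(a) used the hypothesis
on $M$ only through \eqref{key}.

(ii) Take $\eta=1-\frac d2$ in Lemma \ref{firstmoment}, insert the result in
\eqref{coef2}, and use $m_\alpha(-d/2)=\Gamma(1+d/\alpha)/\Gamma(1+d/2)$.

(iii) By \eqref{lagrange}, $L_2^{(\alpha)}=|\theta_1|^2\sigma_0\sigma_1/S_1$.
Hence
\[
E\bigl[S_1^{-d/2}(L_2^{(\alpha)})^n\bigr]
=\frac{|\theta_1|^{2n}}{\Gamma(n+\frac d2)}\int_0^\infty u^{n+\frac d2-1}
\prod_{k=0}^1E\bigl[\sigma_k^ne^{-u\sigma_k}\bigr]\,du .
\]
Apply $(-d/du)^{n-1}$ to \eqref{deriv}. Both $u^{\alpha/2-1}$ and
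$e^{-tu^{\alpha/2}}$ are completely monotone, so every term in Leibniz's rule
is nonnegative. Keeping the term in which all derivatives fall on the power, we
get
\[
E\bigl[\sigma_k^ne^{-u\sigma_k}\bigr]
\ge c\,l_k\,u^{\frac\alpha2-n}e^{-l_ku^{\alpha/2}},
\qquad c=\frac\alpha2\prod_{r=1}^{n-1}\Bigl(r-\frac\alpha2\Bigr)>0 .
\]
On $(0,1)$ the integrand is therefore at least a positive multiple of
$u^{\frac d2+\alpha-n-1}$, which is not integrable when $n\ge\frac d2+\alpha$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Acu} L. Acu\~na Valverde, Trace asymptotics for fractional
Schr\"odinger operators, {\it J. Funct. Anal.} {\bf 266} (2014), 514--559.
Section and theorem numbers refer to arXiv:1209.4369.

\bibitem{AB} L. Acu\~na Valverde and R. Ba\~nuelos, Heat content and small time
asymptotics for Schr\"odinger operators on $\Rd$, {\it Potential Anal.}
{\bf 42} (2015), 457--482; arXiv:1401.2971.

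\bibitem{BS} R. Ba\~nuelos and A. S\'a Barreto, On the heat trace of
Schr\"odinger operators, {\it Comm. Partial Differential Equations} {\bf 20}
(1995), 2153--2164.

\bibitem{BY} R. Ba\~nuelos and S. Y{\i}ld{\i}r{\i}m Yolcu, Heat trace of
non-local operators, {\it J. London Math. Soc.} {\bf 87} (2013), 304--318;
arXiv:1201.2171.

\bibitem{BL} A. Biswas and J. L\H{o}rinczi, Universal constraints on the
location of extrema of eigenfunctions of non-local Schr\"odinger operators,
{\it J. Differential Equations} {\bf 267} (2019), 267--306; arXiv:1710.11596.

\bibitem{FHSS} D. Fliegner, P. Haberl, M. G. Schmidt and C. Schubert, An
improved heat kernel expansion from worldline path integrals,
arXiv:hep-th/9411177 (1994).

\bibitem{HIL} F. Hiroshima, T. Ichinose and J. L\H{o}rinczi, Path integral
representation for Schr\"odinger operators with Bernstein functions of the
Laplacian, {\it Rev. Math. Phys.} {\bf 24} (2012), 1250013; arXiv:0906.0103.

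\bibitem{PY} J. Pitman and M. Yor, The two-parameter Poisson--Dirichlet
distribution derived from a stable subordinator, {\it Ann. Probab.} {\bf 25}
(1997), 855--900.

\bibitem{vdB} M. van den Berg, On the trace of the difference of Schr\"odinger
heat semigroups, {\it Proc. Roy. Soc. Edinburgh} {\bf 119A} (1991), 169--175.

\end{thebibliography}
\end{document}
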